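\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,fullpage,url}
\DeclareMathOperator{\KS}{\mathit{C}}
\newcommand{\cnd}{\,|\,}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\begin{document}

\title{Cutting several Kolmogorov complexities\\ by one condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Romashchenko and Shen asked whether any strings $a_1,\ldots,a_k$ have a condition $y$ that halves all their complexities. This is known to fail for $k=3$, and we determine what holds instead. For every $k$ we give a criterion, exact up to logarithmic terms, for the existence of a condition that puts each $\KS(a_i\cnd y)$ into a prescribed interval, for all strings of given complexities.

In particular, some condition leaves between $1/k$ and $1/2$ of every complexity, and the constant $1/k$ is optimal. This holds with $O(1)$-precision unless one complexity is logarithmically small compared to another; for $k=2$ it settles the case left open by Romashchenko and Shen. We also show that every interior point of the set of attainable vectors is attained with $O(1)$-precision. For three strings we find all vectors whose attainability follows from the complexity profile.
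\end{abstract}

\section{Introduction}

This paper is about the effect of a single condition on the Kolmogorov complexities of several strings.\footnote{We use plain complexity $\KS(x)$ and plain conditional complexity $\KS(x\cnd y)$, and put $I(x:y)=\KS(x)+\KS(y)-\KS(x,y)$. The following facts are used without reference; see~\cite{suv}. Fewer than $2^{m+1}$ strings $x$ satisfy $\KS(x\cnd y)\le m$, and they can be enumerated given $y$ and $m$. If $x$ belongs to a set of size at most $2^m$ that is enumerated given $y$, then $\KS(x\cnd y)\le m+O(1)$. Finally, the chain rule says that $\KS(u,v\cnd w)=\KS(u\cnd w)+\KS(v\cnd u,w)$ up to an error logarithmic in $\KS(u,v\cnd w)$.} Let $a_1,\ldots,a_k$ be given. We say that a vector $(\alpha_1,\ldots,\alpha_k)$ is \emph{attained with precision $\Delta$} if some string $y$ satisfies $|\KS(a_i\cnd y)-\alpha_i|\le\Delta$ for all $i$. Which vectors are attained? A claim that some vector is always attained is a universal-existential statement about complexities. According to a recent preprint~\cite{undec}, even the validity of linear inequalities, which are purely universal statements, is undecidable. So complete answers can be expected only for particular families of statements.

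Romashchenko and Shen~\cite{rs} studied this family by topological methods. For two strings they found a hexagon whose points, except those near the boundary, are attained with $O(1)$-precision. They obtained a box with the same property for three strings, and for any number of almost independent strings. Three questions remained. Is the vector $(\KS(a_1)/2,\ldots,\KS(a_k)/2)$ always attained? Is it attained with $O(1)$-precision for two strings that are close to each other? And what is the right statement for three strings? For the last question no conjecture was proposed.

The first question was answered negatively by Romashchenko~\cite{rom}. Halving fails, with a linear error, for a triple $u$, $v$, $(u,v)$ where the pair is taken from Razenshteyn's theorem on common information~\cite{raz}. It also fails for a point and a line through it in a projective plane over a prime field. These examples leave open how much of the halving property survives for arbitrary strings.

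We answer this for every $k$. Theorem~\ref{thm:intervals} tells when all tuples with given individual complexities have a condition that puts each $\KS(a_i\cnd y)$ into a prescribed interval. One consequence (Theorem~\ref{thm:halving}) is that we can achieve
$$
\frac{\KS(a_i)}{k}-O(1)\ \le\ \KS(a_i\cnd y)\ \le\ \frac{\KS(a_i)}{2}+O(1)\qquad(i=1,\ldots,k),
$$
provided that no complexity is logarithmically small compared to another, and that $1/k$ cannot be increased. The case $k=2$ answers the second question. Theorem~\ref{thm:precision} shows that the improvement of precision observed in~\cite{rs} is a general law: it applies to every interior point of the attainable set, for every tuple. Theorem~\ref{thm:three} answers the third question.

Let us explain informally where $1/k$ comes from. The condition consists of hash values of the strings $a_i$. A fixed-point theorem selects their lengths in such a way that every hashed string keeps exactly half of its complexity, and every other string keeps at most half. Suppose that $a_j$ is not hashed and keeps only $m$ bits. It turns out that the hash value of $a_i$ can contribute to this loss only if $a_i$ is recoverable from $a_j$ and the condition. Such a string $a_i$ keeps at most $m$ bits, so its hash value has at most $m$ bits, too. There are at most $k-1$ such strings, whence $\KS(a_j)\le m+(k-1)m$.

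The idea of applying a topological theorem to the lengths of prefixes is taken from~\cite{rs}. The counting arguments for hash values come from the Slepian--Wolf theorem~\cite{sw} and its algorithmic versions~\cite{muchnik,zimand}. The additional ingredient is that recovery can be arranged to cost $O(1)$ bits, even though the estimates that lead to it have logarithmic errors (Lemma~\ref{lem:hash}). This lets us treat equal and almost equal target values.

Throughout the paper $k\ge2$ is fixed and $n\ge 2$. Constants may depend on $k$ but not on $n$ or on the strings. We write $[k]=\{1,\ldots,k\}$. For $B\subseteq[k]$ we let $a_B$ be the tuple of all $a_i$ with $i\in B$, and $a=a_{[k]}$. For a numerical vector $t$ we put $t(B)=\sum_{i\in B}t_i$.

\section{Prescribed intervals}\label{sec:intervals}

Suppose we know only that $\KS(a_i)=n_i$, and we want $\KS(a_i\cnd y)$ to lie in $[\alpha_i,\beta_i]$. Then $a_i$ \emph{must} lose $n_i-\beta_i$ bits and \emph{may} lose $n_i-\alpha_i$ bits. The criterion is that each string may lose as much as the strings with lower intervals must lose together.

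\begin{thm}\label{thm:intervals}
There is a constant $c$ with the following properties. Let $0\le\alpha_i\le\beta_i\le n_i\le n$ be integers, $i\in[k]$.

\textup{\textbf{(a)}} Assume that for every $j$
\begin{equation}\label{eq:criterion}
n_j-\alpha_j\ \ge\sum_{i\colon\beta_i<\alpha_j}(n_i-\beta_i)+c\log n.
\end{equation}
Then for all strings $a_1,\ldots,a_k$ with $\KS(a_i)=n_i$ there is a string $y$ such that
$$\alpha_i-c\le\KS(a_i\cnd y)\le\beta_i+c\qquad\text{for all }i.$$

\textup{\textbf{(b)}} Assume that for some $j$ and some $\Delta>0$
\begin{equation}\label{eq:violation}
n_j-\alpha_j\ \le\sum_{i\colon\beta_i\le\alpha_j-\Delta}(n_i-\beta_i)-\Delta.
\end{equation}
Then there are strings with $|\KS(a_i)-n_i|\le c\log n$ such that for every $y$ some $\KS(a_i\cnd y)$ is at distance at least $\Delta/(k+1)-c\log n$ from $[\alpha_i,\beta_i]$.
\end{thm}

\noindent\emph{Remark:} Part (a) assumes nothing about the dependence between the strings, and the intervals may be single points. The comparison $\beta_i<\alpha_j$ has no margin: an interval that touches $[\alpha_j,\beta_j]$ does not contribute to the sum. If \eqref{eq:criterion} holds without its last term, the same proof gives the conclusion with logarithmic precision.

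\smallskip
Part (a) is proved in the next two sections, and part (b) in Section~\ref{sec:rigid}.

\section{Topological digression}

We cannot expect every coordinate to reach its target, since a complexity may fall too low because of the other strings. So we need a statement that allows a coordinate to miss the target when its own parameter is zero. The following lemma is a discrete form of a standard existence theorem for complementarity problems.

\begin{lem}\label{lem:fixed}
Let $F_1,\ldots,F_k$ be real functions on the grid $\prod_{i}\{0,1,\ldots,T_i\}$ that change by at most $L$ between neighboring points. Assume that $F_i(t)\le0$ whenever $t_i=T_i$. Then there is a grid point $t$ such that $F_i(t)\le kL$ for all $i$, and $F_i(t)\ge-kL$ for all $i$ with $t_i>0$.
\end{lem}

\begin{proof}
Extend each $F_i$ to the box $\prod_i[0,T_i]$ by multilinear interpolation in every unit cube. The extension is continuous, and it is non-positive on the face $s_i=T_i$. Map the box into itself by replacing each coordinate $s_i$ with the point of $[0,T_i]$ closest to $s_i+F_i(s)$. By Brouwer's theorem this mapping has a fixed point $s$.

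If $F_i(s)>0$, then $s_i=T_i$, contrary to the assumption. If $F_i(s)<0$, then $s_i=0$. So $F_i(s)\le0$ for all $i$, with equality when $s_i>0$. Now round all coordinates of $s$ down. This changes each $F_i$ by at most $kL$, and zero coordinates remain zero.
\end{proof}

\section{Hash values as conditions}\label{sec:hash}

Fix strings $a_i$ with $n_i=\KS(a_i)\le n$ and integers $0\le\beta_i\le n_i$. Put
$$
d_i=n_i-\beta_i,\qquad c_0=\lceil\log 20k\rceil,\qquad T_i=d_i+c_0.
$$
Given $n$, enumerate the strings of complexity at most $n$. For such a string $b$ let $\bar b\in\mathbb{F}_2^{n+1}$ be its number in this enumeration. A \emph{seed} $r$ is a tuple of binary matrices $M_1,\ldots,M_k$ with $n+c_0$ rows and $n+1$ columns. For a point $t$ of the grid $\prod_i\{0,\ldots,T_i\}$ let $w_i$ be the first $t_i$ bits of $M_i\bar a_i$, and let
$$
y(t)=(n,\ n_1,\ldots,n_k,\ r,\ w_1,\ldots,w_k).
$$
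A tuple $b_B$ of strings of complexity at most $n$ \emph{fits} $y(t)$ if $M_i\bar b_i$ starts with $w_i$ for all $i\in B$. If $b_B$ differs from $a_B$ exactly in the positions of a set $S$, then for a uniformly random seed it fits with probability $2^{-t(S)}$.

\begin{lem}\label{lem:hash}
There is a seed $r$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\KS(a\cnd r,n)\ge\KS(a)-O(\log n)$, and $\KS(a_j\cnd r,n)\ge n-O(1)$ for every $j$ with $n_j=n$.
\item[\textup{(ii)}] $\KS(a_j\cnd y(t))\le\beta_j+O(1)$ whenever $t_j=T_j$.
\item[\textup{(iii)}] For every $t$ and $j$ there is a set $B\ni j$ such that $t_i>0$ for all $i\in B\setminus\{j\}$, and
$$
\KS(a_B\cnd a_j,y(t))=O(1),\qquad \KS(a_j\cnd y(t))\ge\KS(a_B)-t(B)-O(\log n).
$$
\end{itemize}
\end{lem}

\begin{proof}
We choose $r$ at random and exclude four events, each of probability at most $1/10$.

\emph{The seed is useless by itself.} Let $\varepsilon=1/(10(k+1))$. Let $W_{n,\ell}$ be the set of all $x$ such that $\KS(x\cnd r,n)\le\ell$ for at least an $\varepsilon$-fraction of the seeds. This set is enumerable given $n$ and $\ell$, and it has at most $2^{\ell+1}/\varepsilon$ elements. For $\ell=O(n)$ its elements therefore have complexity at most $\ell+O(\log n)$. So $a\notin W_{n,\ell}$ for a suitable $\ell=\KS(a)-O(\log n)$.

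For $\ell=n-\delta$ with $\delta\ge2$ we can do better. Describe an element of $W_{n,\ell}$ by a self-delimiting code of $\delta$, followed by its number in the enumeration, written with exactly $\ell+\lceil\log(2/\varepsilon)\rceil$ bits. This description also determines $n$, and its length is $n-\delta+O(\log\delta)$. Hence, for a large enough constant $\delta$, no string of complexity $n$ belongs to $W_{n,n-\delta}$. Thus (i) fails with probability at most $(k+1)\varepsilon=1/10$.

\emph{A full hash value is enough.} For $t_j=T_j$, the expected number of strings $b\ne a_j$ with $\KS(b)\le n_j$ that fit in position $j$ is less than $2^{n_j+1-T_j}=2^{\beta_j+1-c_0}$. By Markov's inequality, this number is less than $2^{\beta_j}$ for all $j$, except with probability $k2^{1-c_0}\le1/10$. These strings, together with $a_j$, can be enumerated given $y(t)$. This proves (ii).

For the remaining two steps put $Q=10k\,2^k(n+c_0+1)^k$. There are at most $Q/10$ triples $(t,j,S)$ with $S\subseteq[k]$, and $\log Q=O(\log n)$. We also write
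$$f_t(B)=\KS(a_B)-t(B).$$

\emph{A lower bound.} Fix $t$ and $j$, and write $\bar S=[k]\setminus S$. Consider the tuples $b=b_{[k]}$ of strings of complexity at most $n$ such that $b_j=a_j$ and
$$
\KS(b_S\cnd b_{\bar S})\le\KS(a_S\cnd a_{\bar S})\qquad\text{for all non-empty }S\not\ni j.
$$
The tuple $a$ is one of them. Fewer than $2^{\KS(a_S\cnd a_{\bar S})+1}$ of them differ from $a$ exactly on $S$. By Markov's inequality, except with probability $1/Q$, at most $Q\,2^{\KS(a_S\cnd a_{\bar S})+1-t(S)}$ of those fit $y(t)$. Assume this for all $(t,j,S)$. The fitting tuples can be enumerated given $a_j$, $y(t)$ and $O(\log n)$ further bits. By the chain rule,
$$\KS(a_S\cnd a_{\bar S})-t(S)=f_t([k])-f_t(\bar S)+O(\log n).$$
Consequently
$$
\KS(a\cnd a_j,y(t))\le f_t([k])-\min_{B\ni j}f_t(B)+O(\log n),
$$
where $B=[k]$ accounts for $a$ itself. On the other hand, $y(t)$ is determined by $r$, $n$ and $t([k])+O(\log n)$ further bits. So (i) gives $\KS(a\cnd y(t))\ge f_t([k])-O(\log n)$. Subtracting, we obtain
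\begin{equation}\label{eq:lower}
\KS(a_j\cnd y(t))\ge\min_{B\ni j}f_t(B)-O(\log n).
\end{equation}

\emph{Exact recovery.} Put $q=\lceil\log Q\rceil+1$. Let $\theta=O(\log n)$ be the sum of $q$ and an upper bound for the error in the chain rule for subtuples of $a$. Given $t$ and $j$, choose a set $B\ni j$ that minimizes $f_t(B)+\theta|B|$. This choice does not depend on $r$. The value $f_t(B)$ is within $k\theta$ of the minimum in \eqref{eq:lower}, so the last inequality of (iii) holds.

Let $S\subseteq B\setminus\{j\}$ be non-empty. Comparing $B$ with $B\setminus S$, we get $\KS(a_B)-\KS(a_{B\setminus S})\le t(S)-\theta$, and therefore
\begin{equation}\label{eq:margin}
\KS(a_S\cnd a_{B\setminus S})\le t(S)-q.
\end{equation}
For $S=\{i\}$ this shows that $t_i>0$.

Now consider the following algorithm with inputs $a_j$ and $y(t)$. It enumerates the tuples $b_B$ of strings of complexity at most $n$ that have $b_j=a_j$ and satisfy all inequalities \eqref{eq:margin} with $b$ in place of $a$. It outputs the first one that fits. The numbers $n$, $q$ and $t$ can be computed from $y(t)$, so the only further information needed is $j$ and $B$, which takes $O(1)$ bits. The tuple $a_B$ appears in the enumeration and fits. Fewer than $2^{t(S)-q+1}$ enumerated tuples differ from it exactly on $S$, so one of those fits with probability at most $2^{1-q}\le1/Q$. Except with probability $1/10$, the algorithm therefore outputs $a_B$ for all $t$ and $j$. This proves (iii).
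\end{proof}

We now combine the two lemmas. All our positive results are derived from the next statement.

\begin{prop}\label{prop:main}
For the seed of Lemma~\ref{lem:hash} there is a grid point $t$ such that $y=y(t)$ has the following properties for every $j$.
\begin{itemize}
\item $\KS(a_j\cnd y)\le\beta_j+O(1)$.
\item If $t_j>0$, then $\KS(a_j\cnd y)\ge\beta_j-O(1)$.
\item If $t_j=0$, then there is a set $A\subseteq[k]\setminus\{j\}$ such that $\KS(a_A\cnd a_j,y)=O(1)$, $t_i>0$ for all $i\in A$, and
\begin{align}
\KS(a_j\cnd y)&\ge\beta_i-O(1)\qquad\text{for all }i\in A,\label{eq:order}\\
\KS(a_j\cnd y)&\ge\KS(a_j,a_A)-d(A)-O(\log n).\label{eq:loss}
\end{align}
\end{itemize}
\end{prop}

\begin{proof}
For neighboring grid points the strings $y(t)$ differ by one last bit of some $w_i$. Hence $\KS(a_j\cnd y(t))$ changes by $O(1)$. Apply Lemma~\ref{lem:fixed} to $F_j(t)=\KS(a_j\cnd y(t))-\beta_j-c_1$, where $c_1$ is the constant from (ii). This gives the first two properties.

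If $t_j=0$, take $B$ from (iii) and let $A=B\setminus\{j\}$. For $i\in A$ we have $t_i>0$ and $\KS(a_i\cnd a_j,y)=O(1)$. Therefore
$$\KS(a_j\cnd y)\ge\KS(a_i\cnd y)-O(1)\ge\beta_i-O(1).$$
Finally, \eqref{eq:loss} follows from (iii), since $t(B)=t(A)\le d(A)+kc_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}\,\textup{(a)}]
Take $y$ from Proposition~\ref{prop:main}. Only the lower bounds for indices $j$ with $t_j=0$ need to be checked. If $\beta_i\ge\alpha_j$ for some $i\in A$, the bound follows from \eqref{eq:order}. Otherwise all elements of $A$ contribute to the sum in \eqref{eq:criterion}. Then \eqref{eq:loss} gives $\KS(a_j\cnd y)\ge n_j-d(A)-O(\log n)\ge\alpha_j$, provided that $c$ is large enough.
\end{proof}

\noindent\emph{Remark:} The whole argument can be repeated with an arbitrary string $z$ added to every condition, and the constants do not depend on $z$. So Theorem~\ref{thm:intervals}\,(a) remains true for $n_i=\KS(a_i\cnd z)$; the required condition is then the pair $(y,z)$.

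\section{Tuples that admit nothing better}\label{sec:rigid}

For the negative results we need tuples for which no condition is more economical than separate hash values. For pairs the next lemma is Razenshteyn's result~\cite{raz}; see also~\cite{cmrsv} for earlier examples. The same probabilistic argument works for any number of strings. In coding theory it is known as the list-recovery bound for a random code.

\begin{lem}\label{lem:rigid}
Let $s\le k$, and let $m_1,\ldots,m_s,M$ be non-negative integers with $\max_im_i\le M\le\sum_im_i$. Put $J=\sum_im_i-M$. There is a tuple $u=(u_1,\ldots,u_s)$ such that $\KS(u_i)=m_i$, $\KS(u)=M$, and for every string $y$
$$
\KS(u\cnd y)\le\max\Bigl\{\max_i\KS(u_i\cnd y),\ \sum_i\KS(u_i\cnd y)-J\Bigr\}.
$$
All these relations hold with precision $O(\log(M+2))$.
\end{lem}

\begin{proof}
We may assume that $M\ge4$. Choose a set $E\subseteq\prod_i\{0,1\}^{m_i}$ by including each element independently with probability $2^{-J}$. For a fixed set $P$ let $\nu=2^{-J}|P|$. The expectation of $2^{|E\cap P|}$ equals $(1+2^{-J})^{|P|}\le4^\nu$. By Markov's inequality,
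$$
\Pr\bigl[\,|E\cap P|\ge2\nu+K\,\bigr]\le2^{-K}.
$$
We require three properties of $E$.
\begin{itemize}
\item $|E|\ge2^{M-1}$. By Chebyshev's inequality this fails with probability at most $4/2^M\le1/4$.
\item For every $i$, each value of the $i$th coordinate occurs in fewer than $2^{M-m_i+1}+M+s+2$ elements of $E$. There are at most $2^{M+s}$ cases, so this fails with probability at most $1/4$.
\item For all non-empty sets $A_i\subseteq\{0,1\}^{m_i}$, with $v=\max_i|A_i|$,
$$
|E\cap(A_1\times\ldots\times A_s)|<2^{1-J}\prod_i|A_i|+(sM+2)v.
$$
There are at most $2^{sMv}$ products with a given $v$, so this fails with probability at most $\sum_{v\ge1}4^{-v}=1/3$.
\end{itemize}
Hence such a set exists. Let $E$ be the first one found by exhaustive search; its complexity is $O(\log M)$. By the first property it contains a tuple $u$ with $\KS(u)\ge M-1$. By the second, $\KS(u\cnd u_i)\le M-m_i+O(\log M)$. It follows that $\KS(u_i)=m_i+O(\log M)$ and $\KS(u)=M+O(\log M)$.

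Given $y$, let $A_i$ be the set of $m_i$-bit strings whose complexity conditional on $y$ is at most $\KS(u_i\cnd y)$. The intersection of $E$ with $A_1\times\ldots\times A_s$ contains $u$, and it can be enumerated given $y$ and $O(\log M)$ bits. The third property gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}\,\textup{(b)}]
Let $S$ be the set of indices in the sum \eqref{eq:violation}. It is non-empty and does not contain $j$. We construct $a_S$ and $a_j$ in such a way that, for all $y$ and $e\ge0$, the inequalities $\KS(a_i\cnd y)\le\beta_i+e$ for $i\in S$ imply
\begin{equation}\label{eq:toolow}
\KS(a_j\cnd y)\le\alpha_j-\Delta+ke+O(\log n).
\end{equation}
The other strings are arbitrary strings of the required complexities. This is enough: if all conditional complexities are within $e$ of their intervals, then \eqref{eq:toolow} gives $(k+1)e\ge\Delta-O(\log n)$.

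Suppose first that $n_i\ge n_j$ for some $i\in S$. Let $a_i$ be an incompressible string of length $n_i$, and let $a_j$ be its prefix of length $n_j$. Then \eqref{eq:toolow} follows from $\beta_i\le\alpha_j-\Delta$.

Otherwise put $M=\min\{n_j,\sum_{i\in S}n_i\}$, and take $a_S$ from Lemma~\ref{lem:rigid} with $m_i=n_i$. Let $a_j=(a_S,x)$, where $x$ has length $n_j-M$ and is incompressible given $a_S$. Then $\KS(a_j)=n_j+O(\log n)$. Up to the term $ke+O(\log n)$, the complexity $\KS(a_j\cnd y)$ is at most the larger of
$$
n_j-M+\max_{i\in S}\beta_i\qquad\text{and}\qquad n_j-\sum_{i\in S}(n_i-\beta_i).
$$
The second number is at most $\alpha_j-\Delta$ by \eqref{eq:violation}. If $M=n_j$, the first one is at most $\alpha_j-\Delta$ by the definition of $S$. If $M=\sum_{i\in S}n_i$, the first number does not exceed the second.
\end{proof}

\section{Cutting complexities by a constant factor}

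For a long sequence of independent copies of a tuple of random variables, revealing half of the copies halves all entropies. The next theorem says exactly how close to this one can get for individual strings. Constants in this section may also depend on $\lambda$.

\begin{thm}\label{thm:halving}
Let $0<\lambda<1$ and
$$\mu=\frac{\lambda}{\lambda+(k-1)(1-\lambda)}.$$

\textup{\textbf{(a)}} For all strings $a_1,\ldots,a_k$ of complexity at most $n$ there is a string $y$ such that
$$
\mu\KS(a_i)-O(\log n)\le\KS(a_i\cnd y)\le\lambda\KS(a_i)+O(1)\qquad\text{for all }i.
$$

\textup{\textbf{(b)}} If $\lambda$ is rational, there is a constant $c$ such that the term $O(\log n)$ in \textup{(a)} can be replaced by $c$ whenever all $\KS(a_i)$ are at least $c\log n$.

\textup{\textbf{(c)}} For every $m\ge2$ there are strings $a_1,\ldots,a_k$ of complexity $\Theta(m)$ with the following property. If $e\ge0$ and $\KS(a_i\cnd y)\le\lambda\KS(a_i)+e$ for all $i<k$, then
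$$\KS(a_k\cnd y)\le\mu\KS(a_k)+ke+O(\log m).$$
\end{thm}

\noindent\emph{Remark:} For $\lambda=1/2$ we get $\mu=1/k$. For $k=2$ we get $\mu=\lambda$, so (b) halves two complexities with $O(1)$-precision. Its assumption holds for large $n=\max_i\KS(a_i)$ if the two strings are at information distance $O(\log n)$, which is the case left open in~\cite{rs}. If we prefer an interval centered at $1/2$, the best one has left endpoint $1/(1+\sqrt{k-1})$. For three strings it is approximately $[0.414,\,0.586]$.

\begin{proof}
Put $\rho=(1-\lambda)/\lambda$, so that $1/\mu=1+(k-1)\rho$. Apply Proposition~\ref{prop:main} with $\beta_i=\lfloor\lambda n_i\rfloor$. The upper bounds are immediate. Since $\mu\le\lambda$, so are the lower bounds for indices $j$ with $t_j>0$.

Fix $j$ with $t_j=0$, take the corresponding set $A$, and let $\ell=\KS(a_j\cnd y)$. By \eqref{eq:order},
\begin{equation}\label{eq:small}
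\lambda n_i\le\ell+O(1)\qquad\text{for }i\in A.
\end{equation}
Hence $d_i\le\rho\ell+O(1)$ for $i\in A$, and \eqref{eq:loss} gives
\begin{equation}\label{eq:count}
n_j\le(1+|A|\rho)\,\ell+O(\log n).
\end{equation}
Since $|A|\le k-1$, this proves (a).

For (b) we may assume that $n=\max_in_i$. If $|A|\le k-2$ and $c$ is large enough, then \eqref{eq:count} and $n_j\ge c\log n$ imply $\ell\ge\mu n_j$. It remains to consider $A=[k]\setminus\{j\}$. Here there is no room for a logarithmic error, so we count the bits directly.

Let $D=\lfloor\mu n_j\rfloor-\ell$. We must show that $D$ is bounded by a constant, so we may assume that it is positive and large compared to the constant in \eqref{eq:small}. Then $\lambda n_i\le\mu n_j$ for all $i\ne j$. In particular, $n_j=n$. For $i\ne j$ define non-negative integers
$$
e_i=\lfloor\mu n/\lambda\rfloor-n_i,\qquad g_i=T_i-t_i.
$$
As $\lambda$ is rational, the numbers $n$, $j$, $D$, $e_i$, $g_i$ determine $\ell$ and all $n_i$ and $t_i$. Moreover,
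$$
t_i\le(1-\lambda)n_i-g_i+O(1)\le\rho\mu n-(1-\lambda)e_i-g_i+O(1).
$$
Given $r$ and $n$, describe $a_j$ as follows. First write self-delimiting codes of $j$, $D$ and all $e_i$, $g_i$. Then write the strings $w_i$ and an $\ell$-bit program for $a_j$ given $y$; no separators are needed, since the lengths are now known. Because $\mu n+(k-1)\rho\mu n=n$, the total length is at most
$$
n-D+O(\log(D+2))-\sum_{i\ne j}\Bigl((1-\lambda)e_i+g_i-O\bigl(\log(e_i+2)+\log(g_i+2)\bigr)\Bigr).
$$
This is at most $n-D/2+O(1)$. But $\KS(a_j\cnd r,n)\ge n-O(1)$ by Lemma~\ref{lem:hash}\,(i). Hence $D=O(1)$, which proves (b).

For (c), apply Lemma~\ref{lem:rigid} with $s=k-1$, all $m_i=m$, and $M=\lfloor\lambda m/\mu\rfloor$. This is allowed since $1\le\lambda/\mu\le k-1$, and we get $J=(k-2)\lambda m+O(1)$. Let $a_i=u_i$ for $i<k$, and let $a_k=u$. If $y$ satisfies the assumption of (c), the lemma gives $\KS(a_k\cnd y)\le\lambda m+ke+O(\log m)$. It remains to note that $\lambda m=\mu\KS(a_k)+O(\log m)$.
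\end{proof}

Some restriction on the complexities is necessary in (b). Without one, halving with $O(1)$-precision fails already for two strings.

\begin{prop}\label{prop:scales}
For every $m\ge2$ there are strings $a_1,a_2$ of complexity at least $m$ such that $\KS(a_2\cnd y)\le\frac23\KS(a_2)$ implies $\KS(a_1\cnd y)\le\log m+O(1)$.
\end{prop}

\begin{proof}
Let $a_1$ be the lexicographically first $m$-bit string of complexity at least $m$. Let $\tau$ be a number of steps within which all halting programs of length less than $m$ halt. Since $\KS(a_2)\le2|y|+\KS(a_2\cnd y)+O(1)$, the assumption on $y$ implies $|y|\ge\KS(a_2)/6-O(1)$. Take $a_2$ so complex that this forces $|y|\ge\tau$. Given $y$ and $m$, we run all programs of length less than $m$ for $|y|$ steps and find $a_1$.
\end{proof}

\section{From approximate to constant precision}

So far our conditions were built from hash values. For particular strings, other conditions may attain more vectors, for example by extracting common information. The next theorem applies to all conditions, whatever their origin.

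\begin{thm}\label{thm:precision}
There is a constant $c$ with the following property. Let $a_1,\ldots,a_k$ have complexity at most $n$, let $\alpha$ be a vector of non-negative integers, and let $\Delta\ge\log n$. If every point of the cube $\alpha+[0,c\Delta]^k$ is attained with precision $\Delta$, then $\alpha$ is attained with precision $c$.
\end{thm}

\noindent\emph{Remark:} Thus any existence proof with logarithmic precision, or even with $o(n)$-precision, automatically gives $O(1)$-precision away from the boundary of the region that it covers. The strings $a_i$ may themselves be subtuples of one tuple, so joint complexities are covered as well.

\begin{proof}
Renumber the strings so that $\alpha_1\le\ldots\le\alpha_k$. Let $K$ be a large constant, and let $c\ge3^kK$. By assumption, there is a string $z$ such that the numbers $d_j=\KS(a_j\cnd z)-\alpha_j$ satisfy $|d_j-3^jK\Delta|\le\Delta$. Then all $d_j$ are positive, and
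$$
d_j-\sum_{i<j}d_i\ \ge\ (K-k)\Delta\ \ge\ (K-k)\log n.
$$
If $K$ is large enough, condition \eqref{eq:criterion} therefore holds for $n_i=\KS(a_i\cnd z)$ and $\beta_i=\alpha_i$. It remains to apply Theorem~\ref{thm:intervals}\,(a) relative to $z$, as explained at the end of Section~\ref{sec:hash}.
\end{proof}

\section{The three-dimensional case}

Now suppose that we know the \emph{complexity profile} of a triple, that is, the complexities of all its subtuples. Which vectors are sure to be attained? The answer is given by the following inequalities:
\begin{align}
\alpha_j&\le\KS(a_j)&&(j=1,2,3),\label{eq:A}\\
\alpha_j&\le\KS(a_j\cnd a_i)+\alpha_i&&(1\le i<j\le3),\label{eq:B}\\
\alpha_3&\le\KS(a_3\cnd a_1,a_2)+\max\{\alpha_1,\ \alpha_2,\ \alpha_1+\alpha_2-I(a_1:a_2)\}.\label{eq:C}
\end{align}

\begin{thm}\label{thm:three}
There is a constant $c$ such that the following holds for all strings $a_1,a_2,a_3$ of complexity at most $n$.

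\textup{\textbf{(a)}} Let $0\le\alpha_1\le\alpha_2\le\alpha_3$ be integers. If they satisfy \eqref{eq:A}--\eqref{eq:C}, then $\alpha$ is attained with precision $c\log n$. If each of these inequalities holds with margin $c\log n$, then $\alpha$ is attained with precision $c$.

\textup{\textbf{(b)}} There is a triple $b_1,b_2,b_3$ with the same complexity profile, up to $c\log n$, such that for every $y$ the numbers $\alpha_i=\KS(b_i\cnd y)$ satisfy \eqref{eq:A}--\eqref{eq:C} up to $c\log n$.
\end{thm}

\noindent\emph{Remark:} The ordering in (a) is no restriction, since we can renumber the strings. Inequalities \eqref{eq:A} and \eqref{eq:B} are necessary for every triple and correspond to the hexagon of~\cite{rs}. So there is only one new obstacle in dimension three, and the region it leaves is in general not convex. For example, let $\KS(a_1)\le\KS(a_2)\le\KS(a_3)$. Then, up to logarithmic terms, the profile guarantees halving if and only if
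$$
\KS(a_3)\le2\KS(a_3\cnd a_1,a_2)+\max\{\KS(a_2),\ \KS(a_1)+\KS(a_2)-2I(a_1:a_2)\}.
$$

\begin{proof}[Proof of \textup{(a)}]
Apply Proposition~\ref{prop:main} with $\beta_i=\alpha_i$. Again we only need a lower bound for $\KS(a_j\cnd y)$ when $t_j=0$. If the set $A$ contains an index greater than $j$, then $\KS(a_j\cnd y)\ge\alpha_j-O(1)$ by \eqref{eq:order}. Otherwise we show that $\KS(a_j\cnd y)$ is at least the right-hand side of one of our inequalities for $\alpha_j$, minus $O(\log n)$. Both claims follow from this.
\begin{itemize}
\item If $A=\varnothing$, then \eqref{eq:loss} gives the right-hand side of \eqref{eq:A}.
\item If $A=\{i\}$ with $i<j$, then \eqref{eq:loss} gives $\KS(a_i,a_j)-\KS(a_i)+\alpha_i$, the right-hand side of~\eqref{eq:B}.
\item If $A=\{1,2\}$ and $j=3$, then \eqref{eq:loss} gives $\KS(a_3\cnd a_1,a_2)+\alpha_1+\alpha_2-I(a_1:a_2)$. We also need the bound $\KS(a_3\cnd a_1,a_2)+\alpha_2$. Recall that $\KS(a_1,a_2\cnd a_3,y)=O(1)$ and $t_2>0$. So, with logarithmic precision,
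$$
\KS(a_3\cnd y)=\KS(a_1,a_2\cnd y)+\KS(a_3\cnd a_1,a_2,y)\ge\alpha_2+\KS(a_3\cnd a_1,a_2,y).
$$
Since $t_3=0$, the string $y$ is determined by $a_1$, $a_2$, $r$ and $O(\log n)$ further bits. By Lemma~\ref{lem:hash}\,(i) we get, with the same precision,
$$
\KS(a_3\cnd a_1,a_2,y)\ge\KS(a\cnd r,n)-\KS(a_1,a_2)\ge\KS(a_3\cnd a_1,a_2).
$$
\end{itemize}
This covers all cases.
\end{proof}

For part (b) we need Muchnik's theorem with several conditions (\cite{muchnik}; this form is stated in~\cite{rs}).

\begin{prop}[Muchnik]\label{prop:muchnik}
For any strings $x,z_1,z_2,z_3$ of length $O(n)$ there is a string $p$ with $\KS(p\cnd x)=O(\log n)$ and the following property. For each $i$, the prefix of $p$ of length $\KS(x\cnd z_i)$ and the string $z_i$ determine $x$ with $O(\log n)$ further bits.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:three}\,\textup{(b)}]
All relations between complexities in this proof are understood with $O(\log n)$-precision. Let $\pi_i$ be the complexity of $a_i$ given the other two strings, and put
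$$
m_i=\KS(a_i)-\pi_i,\qquad M=\KS(a)-\pi_1-\pi_2-\pi_3.
$$
By the chain rule, $\KS(a_i,a_j)=M+\pi_i+\pi_j$ for $i\ne j$. The inequalities
$$\KS(a_i)+\pi_j\le\KS(a_i,a_j)\le\KS(a_i)+\KS(a_j)$$
then say that $m_i\le M\le m_i+m_j$. We make the latter inequalities exact by adding $2h$ to every $m_i$ and $3h$ to $M$, for a suitable integer $h=O(\log n)$.

Take a pair $u=(u_1,u_2)$ from Lemma~\ref{lem:rigid} with parameters $m_1,m_2,M$. Here $J=m_1+m_2-M=I(a_1:a_2)$. Apply Proposition~\ref{prop:muchnik} to $x=u$, with $u_1$, $u_2$ and the empty string as conditions. Let $u_3$ be the prefix of $p$ of length $\min\{m_3,\KS(u)\}$.

The prefix of length $\KS(u)$ determines $u$, so it is incompressible, and $\KS(u_3)=m_3$. The string $u_3$ is simple given $u$. For $i=1,2$ we have $m_3\ge M-m_i=\KS(u\cnd u_i)$, so $u_3$ and $u_i$ together determine $u$. Thus every two of $u_1,u_2,u_3$, as well as all three, have joint complexity $M$.

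Choose strings $v_i$ of lengths $\pi_i$ whose concatenation is incompressible given $u_1,u_2,u_3$, and let $b_i=(u_i,v_i)$. Then $\KS(b_B)=\KS(u_B)+\pi(B)=\KS(a_B)$ for every non-empty $B$, so the profiles agree. Inequalities \eqref{eq:A} and \eqref{eq:B} hold for any triple with this profile. Finally, for every $y$ we have
$$
\KS(b_3\cnd y)\le\pi_3+\KS(u\cnd y),\qquad\KS(u_i\cnd y)\le\KS(b_i\cnd y)\quad(i=1,2).
$$
Together with Lemma~\ref{lem:rigid}, this gives \eqref{eq:C}.
\end{proof}

Two questions are not settled here. For $k\ge4$ our criterion is exact only when nothing but the individual complexities is known; we have no description of the vectors guaranteed by a full profile. Also, there is a gap between Theorem~\ref{thm:halving}\,(b) and Proposition~\ref{prop:scales}. We do not know whether two complexities can be halved with $O(1)$-precision whenever the larger one is bounded by a fixed computable function of the smaller one.

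\end{document}
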